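# When does a nonlocal monostable equation have traveling waves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\mu*u-u+f(u)$, where $\mu$ is a Borel probability measure and $f$ is monostable. Yagisita proved that traveling waves exist if $\mu$ has an exponential moment. We replace this hypothesis by a necessary and sufficient condition, which couples $\mu$ with the flow of $\dot u=f(u)$. The criterion holds for every $f$ comparable to a nondecreasing function near $0$, and for every $\mu$ that is symmetric or has finite backward mean. For arbitrary $\mu$ we give a criterion that is sharp up to absolute constants. We also determine exactly which measures carry a wave for some $f$; some of them have infinite mean in both directions. When the backward mean is infinite, existence can depend on the amplitude of $f$. We compute the critical amplitude for power tails.

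## 1. Introduction

Consider
$$u_t=\mu*u-u+f(u),\qquad (\mu*u)(x)=\int u(x-y)\,\mu(dy).\tag{1}$$
Throughout, $\mu$ is a Borel probability measure on $\mathbb R$. The function $f$ is *monostable*: it is Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and $f>0$ on $(0,1)$.

A *wave of speed $c$* is a solution $U(x-ct)$ with $U$ nonincreasing, $U(-\infty)=1$ and $U(+\infty)=0$. This is the mirror image of the convention in [8, 9]. Positive jumps are called forward, and negative jumps backward.

The abstract theory of [8] gives the following result, with no moment assumption.

**Theorem Y** (Yagisita [9]; Theorems 5 and 11 and Lemma 12 of the arXiv version). *There is $c_*=c_*(\mu,f)\in(-\infty,+\infty]$ with the following properties.*

*(a) A wave of speed $c\in\mathbb R$ exists if and only if $c\ge c_*$. There is no periodic traveling wave, monotone or not, with average speed $c<c_*$.*

*(b) Let $\phi:\mathbb R\to[0,1]$ be continuous, nonincreasing, and not identically $0$ or $1$. If the solution with $u(0,\cdot)=\phi$ satisfies $u(1,\cdot+c)\le\phi$, then $c_*\le c$.*

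So the conclusion of the main theorem of [8] holds exactly when $c_*<\infty$. The problem is to decide when this happens.

### 1.1 Previous results

* Yagisita [8] proved $c_*<\infty$ if $\int e^{\lambda|y|}d\mu<\infty$ for some $\lambda>0$. In [9] he weakened this to Mollison's condition, $\int e^{\lambda y}d\mu<\infty$ for some $\lambda>0$. He also showed that this condition is necessary if $f\in C^1$ and $f'(0)>0$. See Coville, Dávila and Martínez [4] for continuous densities.
* Alfaro and Coville [1] treated $f(u)\sim ru^\beta$ with $\beta>1$. They considered continuous densities with $J(y)\asymp y^{-s}$ at $+\infty$ and $J(y)=O(|y|^{-s'})$ at $-\infty$, where $s,s'>2$. Then waves exist if and only if $\beta\ge1+1/(s-2)$. Gui and Huan [7] had found the corresponding threshold for the fractional Laplacian.
* Bouin, Coville and Zhang [3] treated $f(u)\sim ru/|\log u|^{a}$ and symmetric kernels $J(y)\asymp e^{-|y|^b}$. Then waves exist if and only if $b\ge1/(1+a)$.
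* Bouin and Coville [2] constructed waves for general monostable $f$ and symmetric diffuse Lévy measures with a first moment at infinity, assuming that a suitable supersolution exists.

To my knowledge, sharp conditions for degenerate $f$ were known only for such model pairs of kernel and nonlinearity. The lack of a dichotomy for general $f$ is pointed out in [1].

### 1.2 New results

For $x,y\ge0$ put
$$T_+(y)=\mu((y,\infty)),\qquad T_-(y)=\mu((-\infty,-y)),$$
$$m_\pm(y)=\int_0^yT_\pm(s)\,ds,\qquad M(x)=\int_{(x,\infty)}y\,\mu(dy).$$
Let $\varphi_t(u)$ be the flow of $\dot u=f(u)$.

Call a positive function $g$ *almost increasing* if, for some $K$, we have $g(v)\le Kg(u)$ whenever $0<v\le u\le\frac12$. A monostable $f$ is almost increasing as soon as it is comparable near $0$ to a nondecreasing function.

**Theorem 1 (exact criterion).** *Let $f$ be almost increasing, and assume*
$$m_-(y)=O(1+m_+(y))\qquad(y\to\infty).\tag{2}$$
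*Then $c_*<\infty$ if and only if*
$$\sup_{0<u<1}\ \frac1u\int_{(0,\infty)}y\,\varphi_{\varepsilon y}(u)\,\mu(dy)<\infty\quad\text{for some }\varepsilon>0.\tag{3}$$
*Condition (3) is sufficient even without (2). If $f(u)/u$ is almost increasing, then (3) is equivalent to*
$$M\Big(C\int_u^{1/2}\frac{dv}{f(v)}\Big)=O(u)\quad(u\to0)\quad\text{for some }C>0.\tag{4}$$

Assumption (2) holds for every symmetric $\mu$, and for every $\mu$ with $\int_{(-\infty,0)}|y|\,d\mu<\infty$. No density and no regularity of the tails is required. Evaluating the integral in (4) gives, under (2):

| $f(u)$ near $0$, up to bounded factors | Waves exist if and only if |
|---|---|
| $u\,(\log\frac1u)^{-a}$, $a\ge0$ | $\int_{(0,\infty)} \exp(\varepsilon y^{1/(1+a)})\,d\mu<\infty$ for some $\varepsilon>0$ |
| $u^\beta$, $\beta>1$ | $T_+(y)=O(y^{-\beta/(\beta-1)})$ |
| $\exp(-u^{-a})$, $a>0$ | $M(x)=O((\log x)^{-1/a})$ |

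The first two rows contain the thresholds of [9], [1] and, for integrable kernels, [3]. Every monostable $f$ lies below a multiple of $\min(u,1-u)$. Hence the sufficiency statement, together with Lemma 6 below, also contains the existence theorems of [8, 9].

When (2) fails, backward jumps can compensate for forward ones. For $c>0$ define
$$\tau_c(y)=\frac{y}{c+m_-(y)},\qquad \ell_c=\tau_c^{-1},\qquad \Phi_c(x)=\int_{(x,\infty)}\tau_c\,d\mu .$$
Here $\ell_c$ is the inverse function of $\tau_c$. Put $t_j=2^{-j}/f(2^{-j})$ for $j\ge1$, and
$$S(c,\kappa)=\sup_{n\ge0}\ \sum_{k=0}^n2^{n-k}\,\Phi_c\Big(\sum_{j=k+1}^n\ell_c(\kappa t_j)\Big),\tag{5}$$
$$\Lambda(\mu,f)=\inf\{\kappa>0:\ S(c,\kappa)\le\kappa\text{ for some }c>0\}\in[0,\infty].$$

**Theorem 2 (arbitrary measures).** *Let $f$ be nondecreasing near $0$. For every $\mu$,*
$$\Lambda(\mu,f)<\tfrac1{200}\ \Longrightarrow\ c_*<\infty\ \Longrightarrow\ \Lambda(\mu,f)\le25 .$$

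**Theorem 3 (which measures carry waves).** *There is a monostable $f$ with $c_*(\mu,f)<\infty$ if and only if*
$$\int_{(0,\infty)}\frac{y}{1+m_-(y)}\,\mu(dy)<\infty.\tag{6}$$

Condition (6) is the integral test in Erickson's strong law for random walks with undefined mean [5].

Condition (3) is unchanged when $f$ is multiplied by a positive constant. The next theorem shows that no criterion with this invariance can hold for all $\mu$. In particular, (2) cannot be dropped from Theorem 1.

Put $r_*=\sup\{r>0:c_*(\mu,rf)<\infty\}$, with $\sup\emptyset=0$. By Lemma 6, the nonlinearity $rf$ has waves if $0<r<r_*$, and none if $r>r_*$.

**Theorem 4 (critical amplitude).** *Let $m_-(\infty)=\infty$, and let $f(u)\asymp u^\beta$ near $0$, with $\beta>1$. Put*
$$\Omega=\limsup_{y\to\infty}\ T_+(y)\Big(\frac y{m_-(y)}\Big)^{\beta/(\beta-1)}.$$

*(a) $r_*=\infty$ if and only if $\Omega=0$, and $r_*=0$ if and only if $\Omega=\infty$.*

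*(b) Suppose $f(u)\sim u^\beta$, $T_-(y)\sim b_-y^{-\gamma}$ and $T_+(y)\sim b_+y^{-\alpha}$, where $b_\pm>0$, $0<\gamma<1$ and $\alpha=\gamma\beta/(\beta-1)$. Then*
$$r_*=\frac{(\beta-1)^{\beta-1}}{\beta^\beta}\,\frac{\sigma^\beta}{b_+^{\beta-1}},\qquad \sigma=b_-\frac{\Gamma(1-\gamma)\Gamma(\alpha)}{\Gamma(\alpha-\gamma)}.$$

For example, $f=u^2(1-u)$ has waves if $T_-(y)\asymp y^{-1/4}$ and $T_+(y)\asymp y^{-3/4}$, although both one-sided means are infinite.

The hypothesis on $f$ in Theorem 1 cannot be dropped either.

**Proposition 5.** *Let $\mu$ be supported in $[0,\infty)$, with finite mean and no exponential moment. There is a monostable $f$ that satisfies (3) and has $c_*=\infty$.*

We do not decide the case $r=r_*$, and we do not treat infinite Lévy measures. When (2) fails, Theorem 2 leaves a gap between two absolute constants.

Necessity is proved by testing the wave equation against $\tau_c'$ (Section 3). Sufficiency is proved by building a supersolution from the Wiener–Hopf factorization (Section 4). The main outside inputs are that factorization and Theorem Y.

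## 2. Preliminaries

The function $m_-$ is concave, and $yT_-(y)\le m_-(y)=o(y)$ as $y\to\infty$. Hence $\tau_c$ is an increasing Lipschitz bijection of $[0,\infty)$. The ratio $\tau_c(y)/y$ is nonincreasing, so $\ell_c(t)/t$ is nondecreasing. We obtain
$$\begin{gathered}0\le\tau_c'\le\frac1{c+m_-}\ \text{ a.e.},\qquad \tau_c(y/2)\ge\tfrac12\tau_c(y),\\ \ell_c(t)\ge ct,\qquad \ell_c(s)+\ell_c(t)\le\ell_c(s+t).\end{gathered}\tag{7}$$
The quantity $S(c,\kappa)$ is nonincreasing in both variables. If $\Phi_c(x)$ is finite for one pair $(c,x)$, then (6) holds, and $\Phi_c(0)\to0$ as $c\to\infty$ by dominated convergence.

Let $U$ be bounded, Lipschitz and nonincreasing, and put $p=-U'$. Then $\mu*U-U=BU-DU$, where
$$BU(x)=\int_{(0,\infty)}\big(U(x-y)-U(x)\big)\mu(dy)=\int_{-\infty}^xT_+(x-z)\,p(z)\,dz,$$
$$DU(x)=\int_{(-\infty,0)}\big(U(x)-U(x-y)\big)\mu(dy)=\int_0^\infty T_-(y)\,p(x+y)\,dy .$$
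Both terms are nonnegative.

If $c_*<\infty$, there is a wave with speed $c>0$. The equation shows that its profile is Lipschitz, and then that it is $C^1$. Thus
$$cp+DU=BU+f(U)\quad\text{on }\mathbb R.\tag{8}$$

**Lemma 6.** *Let $c>0$. Let $\phi:\mathbb R\to[0,1]$ be Lipschitz, nonincreasing, and not identically $0$ or $1$. If*
$$-c\phi'\ge\mu*\phi-\phi+f(\phi)\quad\text{a.e.},\tag{9}$$
*then $c_*\le c$. In particular, if $g\le f$ are monostable and $c_*(\mu,f)<\infty$, then $c_*(\mu,g)<\infty$.*

*Proof.* Let $u$ solve (1) with initial value $\phi$. It is continuous and takes values in $[0,1]$. Put $w=u-\phi(x-ct)$, and let $L$ be a Lipschitz constant of $f$. For each $x$ and almost every $t$, we have $w_t\le\mu*w-w+L|w|$. Therefore $\partial_tw^+\le(1+L)\|w^+(t)\|_\infty$. Gronwall's lemma gives $w\le0$, and Theorem Y(b) applies.

For the last claim, a wave for $f$ with positive speed satisfies (9) for $g$. ∎

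## 3. Necessity in Theorem 2

**Lemma 7.** *Let $f$ be any monostable function, and let $U$ be a wave of speed $c>0$. Choose $a_1<a_2<\cdots$ with $U(a_n)=2^{-n}$. For $n\ge2$,*
$$\tau_c(a_n-a_{n-1})\min_{[2^{-n},\,2^{1-n}]}f\le4\cdot2^{-n},\tag{10}$$
$$\sum_{k=1}^{n-1}2^{n-k}\,\Phi_c\big(2(a_n-a_k)\big)\le8.\tag{11}$$
*In particular, (6) holds.*

*Proof.* Write $\tau=\tau_c$. By Tonelli's theorem, for $a\in\mathbb R$,
$$\int_0^\infty(cp+DU)(a+s)\,\tau'(s)\,ds=\int_0^\infty p(a+s)\Big[c\tau'(s)+\int_0^sT_-(s-z)\tau'(z)\,dz\Big]ds .$$
The part $z<s/2$ of the inner integral is at most $T_-(s/2)\tau(s/2)\le1$. By (7), the rest of the bracket satisfies
$$c\tau'(s)+\int_{s/2}^sT_-(s-z)\tau'(z)\,dz\le\frac{c+m_-(s/2)}{c+m_-(s/2)}=1 .$$
Hence (8) yields
$$\int_0^\infty\big(BU+f(U)\big)(a+s)\,\tau'(s)\,ds\le2U(a).\tag{12}$$
To get (10), take $a=a_{n-1}$ and keep only $f(U)$ on $0<s<a_n-a_{n-1}$.

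Since $p$ has integral $2^{-k-1}$ over $[a_k,a_{k+1}]$,
$$BU(a_n+s)\ge\sum_{k=1}^{n-1}2^{-k-1}T_+(a_n-a_k+s)\qquad(s\ge0).$$
Moreover, for $d\ge0$,
$$\int_0^\infty T_+(d+s)\tau'(s)\,ds=\int_{(d,\infty)}\tau(y-d)\,\mu(dy)\ge\int_{(2d,\infty)}\tau(y/2)\,\mu(dy)\ge\tfrac12\Phi_c(2d).$$
Inserting these bounds in (12) with $a=a_n$ gives (11). ∎

*Proof of the second implication in Theorem 2.* Let $f$ be nondecreasing on $[0,2^{-N}]$, where $N\ge1$, and take a wave of speed $c>0$. For $j>N$, (10) and (7) give
$$2(a_j-a_{j-1})\le2\ell_c(4t_j)\le\ell_c(8t_j).$$
Since $\ell_{c'}(t)\ge c't$, we can choose $c'\ge c$ so large that $2(a_j-a_{j-1})\le\ell_{c'}(8t_j)$ for all $j\ge2$. We can also arrange $\Phi_{c'}(0)\le1$.

Consider the $n$-th sum in $S(c',8)$. The term $k=n$ is at most $1$. By (11), the terms $1\le k<n$ add up to at most $8$. For $n\ge1$, the term $k=0$ is at most twice the term $k=1$, hence at most $16$. Thus $S(c',25)\le S(c',8)\le25$. ∎

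## 4. Sufficiency in Theorem 2

Put $\kappa=1/200$ and assume $\Lambda<\kappa$. Then $S(c_0,\kappa)\le\kappa$ for some $c_0>0$.

### Step 1. Normalization

For $0<\theta\le1$, replace $(\mu,f,c_0)$ by $((1-\theta)\delta_0+\theta\mu,\ \theta f,\ \theta c_0)$. This only rescales time in (1). It leaves $\Phi_{c_0}$ and the numbers $\ell_{c_0}(\kappa t_j)$ unchanged. Taking $\theta$ small, we may therefore assume
$$\mu(\{0\})\ge\tfrac12,\qquad f(u)\le\kappa u .$$

Let $f$ be nondecreasing on $[0,2^{-N}]$, where $N\ge1$. Put
$$L_j=\ell_{c_0}(\kappa t_j),\qquad c=\max(c_0,L_1,\dots,L_N),\qquad \tau=\tau_c,\qquad\Phi=\Phi_c\le\Phi_{c_0}.$$
For $u\ge0$ let $F(u)=\max_{[0,\min(u,1)]}f$. This function is continuous and nondecreasing, and $F(u)\le\kappa u$. Also $F\ge f$ on $[0,1]$, with equality on $[0,2^{-N}]$.

### Step 2. Ladder heights

Let $Y$ have law $\mu$, and let $E$ be an independent exponential variable of mean $1$. Let $\eta$ be the law of $-cE$, and put $\nu=\eta*\mu$. If $h$ is bounded and continuous, then $w=\eta*h$ is $C^1$ and $w-cw'=h$.

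The Wiener–Hopf factorization [6, §XII.3] holds for every probability measure $\nu$ on $\mathbb R$. It provides measures $H$ on $(0,\infty)$ and $H_-$ on $(-\infty,0]$, each of mass at most $1$, such that
$$\delta_0-\nu=(\delta_0-H_-)*(\delta_0-H).\tag{13}$$
These are the strict ascending and weak descending ladder height distributions.

Identity (13) says that $H+H_-=\nu+H_-*H$. So $H_-\ge\nu$ on $(-\infty,0]$. For $y>0$ it follows that
$$\begin{aligned}\tilde m(y):=\int\min(|z|,y)\,H_-(dz)&\ge\mathbb E\min\big((cE-Y)^+,y\big)\\&\ge\max\Big\{m_-(y),\ \frac c2(1-e^{-y/c})\Big\}\\&\ge\frac{1-e^{-y/c}}3\,\big(c+m_-(y)\big).\end{aligned}\tag{14}$$
The second entry of the maximum comes from the event $Y=0$.

We claim that
$$\bar H(x):=H((x,\infty))\le6\Phi(x)\qquad(x\ge0).\tag{15}$$

Let $V=\sum_{n\ge0}H_-^{*n}$. We first prove a standard renewal bound (compare [5]). For $s\le0$ put $g(s)=(2y+s)^+$. The function $g(s)-\int g(s+z)H_-(dz)$ is nonnegative, and it is at least $\tilde m(y)$ on $[-y,0]$. Integrate it against $H_-^{*n}$ and sum over $n$. The sum telescopes, so $\tilde m(y)V([-y,0])\le2y$. With (14), this gives
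$$(V*\eta)([-y,0])\le V([-y,0])\,(1-e^{-y/c})\le6\tau(y).$$

For $x\ge0$, (13) gives
$$\bar H(x)=\nu((x,\infty))+\int\bar H(x-z)\,H_-(dz).$$
Iterate this identity. After $n$ steps the remainder is at most $H_-^{*n}([-y,0])+\bar H(y)$, for every $y>0$. Since $V([-y,0])<\infty$ and $\bar H(\infty)=0$, the remainder tends to $0$. Therefore
$$\bar H(x)=(V*\eta*\mu)((x,\infty))=\int_{(x,\infty)}(V*\eta)((x-y,0])\,\mu(dy)\le6\Phi(x).$$
This proves (15).

### Step 3. A piecewise linear profile

Put $d_n=c$ for $1\le n\le N+3$, and $d_n=\ell_c(\kappa t_{n-3})$ for $n>N+3$. We have $\kappa t_j\ge1$, $\tau(c)\le1$ and $F(u)\le\kappa u$. Together with the choice of $c$, these give
$$d_n\ge c,\qquad \tau(d_n)F(2^{3-n})\le\kappa2^{3-n},\qquad d_{n+3}\ge L_n\qquad(n\ge1).\tag{16}$$
Let $y_0=0$ and $y_n=d_1+\dots+d_n$. Define $G$ by $G=1$ on $(-\infty,0]$, $G(y_n)=2^{-n}$, and linear interpolation.

**Claim A.** $H*G\le\frac12G$ on $\mathbb R$.

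Put $\Sigma_n=\Phi(0)+\sum_{k=1}^n2^{n-k}\Phi(y_n-y_k)$. The case $n=0$ of (5) gives $\Phi(0)\le\kappa$. Hence $\Sigma_n\le4\kappa$ for $n\le2$.

For $n\ge3$, the terms with $k\ge3$ add up to at most $S(c_0,\kappa)\le\kappa$, by the last inequality in (16). The terms $k=1$ and $k=2$ are at most $4$ and $2$ times the term $k=3$. So $\Sigma_n\le8\kappa$ for all $n$.

Now $G\le2^{-n}+\sum_{k=1}^n2^{-k}\mathbf 1_{(-\infty,y_k)}$. For $x\in[y_n,y_{n+1}]$, (15) therefore gives
$$H*G(x)\le H*G(y_n)\le6\cdot2^{-n}\Sigma_n\le48\kappa\,2^{-n}\le96\kappa\,G(x)\le\tfrac12G(x).$$
For $x<0$, we have $H*G(x)\le6\kappa\le\frac12G(x)$. This proves Claim A.

**Claim B.** $G-H_-*G\ge F(2G)$ on $[0,\infty)$.

Let $x\in[y_{n-1},y_n]$, and put $d=\max(d_n,d_{n+1})\ge c$. On $[y_{n-1},y_{n+1}]$ we have $-G'\ge2^{-n-1}/d$. Also $G(x)-G(y_{n+1})\ge2^{-n-1}$. Hence
$$G(x)-G(x+s)\ge2^{-n-1}\,\frac{\min(s,d)}d\qquad(s\ge0).$$
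Since $H_-$ has mass at most $1$, (14) gives
$$(G-H_-*G)(x)\ge2^{-n-1}\frac{\tilde m(d)}d\ge\frac{1-e^{-1}}6\cdot\frac{2^{-n}}{\tau(d)}\ge\frac{2^{-n}}{10\,\tau(d)}.$$
On the other hand, (16) for $n$ and $n+1$ gives
$$F(2G(x))\le F(2^{2-n})\le\frac{8\kappa\,2^{-n}}{\tau(d)}.$$
As $8\kappa<1/10$, Claim B follows.

### Step 4. The supersolution

Let $Z=\sum_{j\ge0}H^{*j}*G$. By Claim A, the series converges uniformly and $G\le Z\le2G$. Thus $Z$ is continuous and nonincreasing, and $Z-H*Z=G$. By (13) and Claim B,
$$Z-\nu*Z=G-H_-*G\ge F(Z)\ge\eta*F(Z)\quad\text{on }[0,\infty).$$
The last inequality holds because $F(Z)$ is nonincreasing and $\eta$ is supported in $(-\infty,0]$.

Put $w=\eta*(\mu*Z+F(Z))$ and $\phi=\min(w,1)$. We have just shown that $w\le Z$ on $[0,\infty)$. Also $Z\ge1$ on $(-\infty,0]$. So $\phi\le Z$ everywhere, and
$$w-cw'=\mu*Z+F(Z)\ge\mu*\phi+f(\phi).$$

The function $\phi$ is Lipschitz, positive and nonincreasing, with $\phi(+\infty)=0$. Where $w<1$, the last display is (9). At almost every point where $\phi=1$, inequality (9) reads $0\ge\mu*\phi-1$, which is true. Lemma 6 gives $c_*\le c$. This completes the proof of Theorem 2. ∎

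## 5. Proof of Theorem 1

Put $s_0=0$ and $s_n=t_1+\dots+t_n$. We use the intermediate condition
$$\sup_{n\ge0}\sum_{k=0}^n2^{n-k}M\big(C(s_n-s_k)\big)<\infty\quad\text{for some }C>0.\tag{17}$$
It is unchanged if $(t_j)$ is replaced by a comparable sequence.

**Step 1: (17) implies $\Lambda=0$, for every $\mu$.** We have $\Phi_c\le M/c$ and $\ell_c(t)\ge ct$. So (17) gives $S(c,\kappa)=O(1/c)$ as $c\to\infty$, for each $\kappa>0$.

**Step 2: under (2), $\Lambda<\infty$ implies (17).** If $\Lambda<\infty$, then (6) holds. By (2), the function $z/(1+m_+(z))$ is $\mu$-integrable on $(0,\infty)$. Consider the identity
$$\frac{m_+(y)}{1+m_+(y)}=\int_{(0,\infty)}\frac{\min(z,y)}{1+m_+(y)}\,\mu(dz).$$
The integrand is at most $z/(1+m_+(z))$, because both $m_+(y)$ and $y/(1+m_+(y))$ are nondecreasing. If $m_+$ were unbounded, dominated convergence as $y\to\infty$ would give $1=0$. So $m_+$ is bounded, and by (2) so is $m_-$.

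With $\bar c=c+m_-(\infty)$, we now have $\Phi_c\ge M/\bar c$ and $\ell_c(t)\le\bar ct$. Hence $S(c,\kappa)<\infty$ implies (17).

**Step 3: existence of waves.** Let $K$ be the almost-increasing constant of $f$. Define $g(u)=\max_{[0,u]}f$ for $u\le\frac12$, and $g(u)=f(u)g(\frac12)/f(\frac12)$ for $u\ge\frac12$. Then $g$ is monostable and nondecreasing near $0$, and $g/K\le f\le g$. Condition (17) is the same for these three functions.

If (17) holds, Step 1 and Theorem 2 give waves for $g$. Lemma 6 then gives waves for $f$.

Conversely, if $f$ has waves, then so does $g/K$. Under (2), Theorem 2 and Step 2 give (17).

**Step 4: (17) is equivalent to (3).** Put $\Theta(u,v)=\int_u^vdw/f(w)$. For $0<u<v<1$, we have $\varphi_t(u)>v$ exactly when $t>\Theta(u,v)$. Therefore
$$I_\varepsilon(u):=\int_{(0,\infty)}y\,\varphi_{\varepsilon y}(u)\,\mu(dy)=uM(0)+\int_u^1M\big(\Theta(u,v)/\varepsilon\big)\,dv.\tag{18}$$
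For $j\ge1$ we have $t_j/(2K)\le\Theta(2^{-j-1},2^{-j})\le Kt_{j+1}$. Summing gives
$$\frac{s_{n-1}-s_{k-1}}{2K}\le\Theta(2^{-n},2^{-k})\le K(s_n-s_k)\qquad(1\le k\le n).\tag{19}$$
Splitting the last integral in (18) into dyadic intervals, we obtain
$$2^{n+1}I_\varepsilon(2^{-n-1})\le M(0)+\sum_{k=0}^n2^{n-k}M\Big(\frac{s_n-s_k}{2K\varepsilon}\Big)\qquad(n\ge0),$$
$$2^{n+1}I_\varepsilon(2^{-n})\ge\sum_{k=1}^n2^{n-k}M\Big(\frac{K(s_n-s_k)}\varepsilon\Big)\qquad(n\ge1).$$
The function $I_\varepsilon$ is nondecreasing and at most $M(0)$, so the first bound shows that (17) implies (3). The second bound gives the converse, because the term $k=0$ in (17) is at most twice the term $k=1$.

**Step 5: the form (4).** By (19), condition (4) is equivalent to
$$M(Cs_i)\le A2^{-i}\ \text{ for all }i\ge0,\quad\text{for some }A,C>0.\tag{20}$$
Here we use that $M$ is finite everywhere if it is finite somewhere. The term $k=0$ shows that (17) implies (20).

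Conversely, assume (20), and let $f(u)/u$ be almost increasing. Then $t_j$ is comparable to $\max_{i\le j}t_i$, so we may assume that $(t_j)$ is nondecreasing.

Let $1\le j\le n$ and $i=\min(2j,n)$. The average of $t_1,\dots,t_i$ is at most the average of $t_{n-j+1},\dots,t_n$. Hence $s_i\le2(s_n-s_{n-j})$. This also holds for $j=0$. Thus
$$\sum_{j=0}^n2^jM\big(2C(s_n-s_{n-j})\big)\le A\sum_{j=0}^n\big(2^{-j}+2^{j-n}\big)\le4A,$$
which is (17). ∎

## 6. Proofs of Theorems 3 and 4

Keeping only the summand $j=n$ in each nonempty inner sum of (5) gives
$$S(c,\kappa)\le\Phi_c(0)+\sup_{n\ge1}2^{n+1}\Phi_c\big(\ell_c(\kappa t_n)\big).\tag{21}$$

### Proof of Theorem 3

Necessity is part of Lemma 7.

Assume (6), and put $\kappa=1/400$. Choose $c$ with $\Phi_c(0)\le\kappa/2$. Choose $1\le\lambda_1\le\lambda_2\le\cdots$ with $\Phi_c(\ell_c(\kappa\lambda_n))\le\kappa2^{-n-2}$. Set $f(0)=f(1)=0$ and $f(2^{-n})=2^{-n}/\lambda_n$ for $n\ge1$, and interpolate linearly.

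Then $f$ is monostable and nondecreasing on $[0,\frac12]$, and $t_n=\lambda_n$. By (21), $\Lambda\le\kappa$, so Theorem 2 applies. ∎

### Proof of Theorem 4(a)

On $(0,1)$, $f$ is comparable to a monostable function that equals $u^\beta$ on $[0,\frac12]$. By Lemma 6, we may assume that $f$ is such a function.

Put $h=1/(\beta-1)$. For the nonlinearity $rf$ we have $t_n=2^{n/h}/r$. Since $m_-(\infty)=\infty$,
$$\Omega=\limsup_{y\to\infty}T_+(y)\,\tau_c(y)^{1+h}\quad\text{for every }c>0.$$

Suppose $\Omega<\omega<\infty$. As $c\to\infty$, $\tau_c$ decreases to $0$ locally uniformly. So for all large $c$ we have $T_+\le\omega\tau_c^{-1-h}$ on $(0,\infty)$. Then
$$\Phi_c(\ell_c(t))=t\,T_+(\ell_c(t))+\int_t^\infty T_+(\ell_c(s))\,ds\le\beta\omega\,t^{-h}.$$
By (21), $S(c,\kappa)\le\Phi_c(0)+2\beta\omega(r/\kappa)^h$. Take $\kappa=1/400$ and $c$ large. Theorem 2 shows that waves exist whenever
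$$2\beta\,\Omega\,r^h<400^{-1-h}.$$

Conversely, suppose that $rf$ has waves. Then $S(c,26)\le26$ for some $c$. The term $k=0$ and the superadditivity in (7) give
$$\Phi_c\big(\ell_c(C2^{n/h}/r)\big)\le26\cdot2^{-n},\qquad C=\frac{26}{1-2^{1-\beta}}.$$
For large $y$, choose $n$ with $C2^{n/h}\le r\tau_c(y)<C2^{(n+1)/h}$. Then
$$T_+(y)\tau_c(y)^{1+h}\le\Phi_c(y)\tau_c(y)^h\le52\,(C/r)^h.$$
So $\Omega r^h\le52\,C^h$. The two bounds together prove (a). ∎

### Proof of Theorem 4(b)

Put $q=\alpha-\gamma=\gamma/(\beta-1)$. Then $q\beta=\alpha$ and $q+1>\alpha$. The claimed value of $r_*$ is
$$r_0=\max_{A>0}\frac{\sigma A-b_+}{A^\beta}.$$

The value $DU(x)$ depends only on the restriction of $U$ to $[x,\infty)$. So $D$ can be applied to $x^{-q}$ on $(0,\infty)$. By dominated convergence, as $x\to\infty$,
$$x^\alpha D(x^{-q})=q\int_0^\infty \frac{x^\gamma T_-(xs)}{(1+s)^{q+1}}\,ds\ \longrightarrow\ qb_-\int_0^\infty \frac{s^{-\gamma}}{(1+s)^{q+1}}\,ds=\sigma.\tag{22}$$

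*Existence for $r<r_0$.* Choose $A>0$ with $b_++rA^\beta<\sigma A$. Put $x_0=A^{1/q}$. Let $\phi=1$ on $(-\infty,x_0]$, and $\phi(x)=Ax^{-q}$ for $x>x_0$.

Fix $\xi\in(0,1)$. Splitting the integral for $B\phi(x)$ at $z=\xi x$ gives, for large $x$,
$$B\phi(x)\le T_+((1-\xi)x)+qA(\xi x)^{-q-1}m_+(x).$$
Since $m_+(x)=o(x^{1-\gamma})$, the last term is $o(x^{-\alpha})$. Letting $\xi\to0$, we get $\limsup_{x\to\infty} x^\alpha B\phi(x)\le b_+$.

By (22), $D\phi\ge B\phi+rf(\phi)$ on some interval $[R,\infty)$. So (9), with nonlinearity $rf$, holds there for every $c>0$. It also holds on $(-\infty,x_0)$. On $(x_0,R)$ it holds for large $c$, because $-\phi'$ is bounded below by a positive constant. Lemma 6 gives $c_*<\infty$.

*Nonexistence for $r>r_0$.* Suppose that $U$ is a wave of speed $c>0$. We have $\ell_c(t)=O(t^{1/\gamma})$ as $t\to\infty$, so (10) gives $a_n=O(2^{n/q})$. Hence
$$A:=\liminf_{x\to\infty}x^qU(x)<\infty.$$

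For fixed $z$ and $x>z$, we have $BU(x)\ge T_+(x-z)\,(U(z)-U(x))$. Letting $x\to\infty$ and then $z\to-\infty$ gives
$$\liminf_{x\to\infty}x^\alpha\big(BU+rf(U)\big)(x)\ge b_++rA^\beta>\sigma A.$$
Choose $A'>A$ with $\sigma A'<b_++rA^\beta$, and put $w=U-A'x^{-q}$. By (8), (22) and $q+1>\alpha$, we have $-cw'+Dw>0$ on some interval $[R,\infty)$ with $R>0$.

The function $w$ tends to $0$ at infinity. Since $A'>A$, it takes negative values on $[R,\infty)$. So it attains its minimum over $[R,\infty)$ at some point $x_1$. There $w'(x_1)\ge0$ and $Dw(x_1)\le0$, a contradiction. ∎

## 7. Proof of Proposition 5

Let $g(u)$ be the distance from $u$ to the set $\{0\}\cup\{2^{-k}:k\ge0\}$. Choose $\lambda_k$ with $M(\lambda_k)\le2^{-k}$.

The integral of $1/g$ over $[2^{-k},\frac32 2^{-k}]$ diverges. So there is a monostable $\rho$, small enough on each of these intervals, such that $f=\max(g,\rho)$ satisfies
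$$\Theta\big(2^{-k},\tfrac32 2^{-k}\big)\ge\lambda_k\qquad(k\ge1).$$
By (18), $I_1(2^{-k})\le\frac32 2^{-k}M(0)+2^{-k}$. Thus $f$ satisfies (3).

Suppose that $U$ is a wave of speed $c>0$. Here $D=0$, so (8) gives $cp\ge g(U)$ and $cp\ge BU$. Fix $k\ge1$, and translate $W=2^kU$ so that $W(0)=\frac32$. Then
$$-cW'\ge|W-1|\quad\text{wherever }\tfrac34\le W\le\tfrac32.\tag{23}$$
Hence $W(x)\le1+\frac12e^{-x/c}$ for $x\ge0$. In particular, $W$ drops by at least $\frac14$ on $[0,c]$. Therefore
$$-cW'(x)\ge BW(x)\ge\tfrac14T_+(x)\qquad(x\ge c).$$

Since $\mu$ has no exponential moment, there is $x_1\ge c$, independent of $k$, with
$$\zeta:=\frac{T_+(x_1+1)}{4c}-\frac12e^{-x_1/c}>0.$$
Then $W(x_1+1)\le1-\zeta$. By (23), $W$ falls to $\frac34$ within a further distance bounded in terms of $c$ and $\zeta$.

So $U$ passes from $\frac32 2^{-k}$ to $\frac32 2^{-k-1}$ within a distance independent of $k$. Thus $a_n=O(n)$. Since $\Phi_c=M/c$ here, the term $k=1$ in (11) gives $M(Cn)=O(2^{-n})$ for some $C$. Then $\mu$ has an exponential moment, a contradiction. ∎
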